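\documentclass{elsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Ex}{{\mathbb{E}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\Had}{\mathop{\bigcirc}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\beas}{\begin{eqnarray*}}
\newcommand{\eeas}{\end{eqnarray*}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}
\title{Spectral radius bounds between the Hadamard product and the conventional product: a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a finite, necessary and sufficient criterion for a formula $F$ made of conventional products, Hadamard products and Hadamard powers to satisfy
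$\rho(A_1\circ\cdots\circ A_m)\le\rho(F)^{1/d}\le\rho(A_1\cdots A_m)$ for all non-negative matrices.
One of the new bounds is $\rho(A\circ B)\le\rho(C)$, where $C_{xy}=\max_z A_{xz}B_{zy}$.
We also show that comparing two such bounds with each other is at least as hard as deciding linear entropy inequalities, and hence undecidable, already for $m=2$.
\end{abstract}
\end{frontmatter}

All matrices below are entrywise non-negative and square, of a common but arbitrary size $n$, and inequalities between them are meant entrywise.
We write $\rho(A)$ for the spectral radius, $A\circ B$ for the Hadamard product and $A^{(q)}$ for the entrywise power with exponent $q>0$.
Conventional products are evaluated before Hadamard products. For $\theta>0$ we put
$$
(A*_\theta B)_{xy}=\Big(\sum_z (A_{xz}B_{zy})^{1/\theta}\Big)^{\theta},
\qquad
(A*_0B)_{xy}=\max_z A_{xz}B_{zy}.
$$
Thus $A*_1B=AB$, and $A*_\theta B=(A^{(1/\theta)}B^{(1/\theta)})^{(\theta)}$ for $\theta>0$.
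Each of these products is associative, $A*_\theta B$ is non-decreasing in $\theta$, and
\be
(A*_\theta B)^{(q)}=A^{(q)}*_{q\theta}B^{(q)}.\label{eq:pow}
\ee

Audenaert \cite{Aud} settled a conjecture of Zhan by proving
\be
\rho(A\circ B)\le\rho((A\circ A)(B\circ B))^{1/2}\le\rho(AB).\label{eq:aud}
\ee
Horn and Zhang \cite{HZ} showed that $\rho(AB\circ BA)^{1/2}$ can also stand in the middle, and Huang \cite{Hu} extended the outer inequality to $m$ factors.
More intermediate bounds were found in \cite{Sch,Pep,CZ}. The sharpest chain of this kind that we know of is due to Drnov\v{s}ek and Peperko (\cite{DP}, Theorem 3.2). With
$$
\Pi_i=A_i*_\theta\cdots*_\theta A_m*_\theta A_1*_\theta\cdots*_\theta A_{i-1},
$$
it gives, for $1/m\le\theta\le1$,
\be
\rho(A_1\circ\cdots\circ A_m)\le\rho(\Pi_1\circ\cdots\circ\Pi_m)^{1/m}\le\rho(\Pi_1^{(1/\theta)})^{\theta}\le\rho(A_1\cdots A_m).\label{eq:dp}
\ee
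For later variants, and for extensions to operators, see \cite{BP} and the references there.

In this note we find all bounds of this type. We begin with a concrete case, in which $\theta$ is allowed to go all the way down to $0$.

\begin{theorem}
Let $m\ge2$, $\theta\ge0$ and $q>0$. The inequalities
$$
\rho(A_1\circ\cdots\circ A_m)\le\rho\big((\Pi_1\circ\cdots\circ\Pi_m)^{(q/m)}\big)^{1/q}\le\rho(A_1\cdots A_m)
$$
hold for all non-negative matrices if and only if
$$
1\le q\le m\quad\mbox{and}\quad\frac{q-1}{q(m-1)}\le\theta\le1.
$$
The same is true with $\rho(\Pi_1^{(q)})^{1/q}$ in the middle.
\end{theorem}

For $m=q=2$ and $\theta=1/2$, the second form is (\ref{eq:aud}). The range $\theta\ge1/m$ follows from (\ref{eq:dp}) by monotonicity, while the range $\theta<1/m$ appears to be new. Its endpoint $\theta=0$, $q=1$ is
\be
\rho(A_1\circ\cdots\circ A_m)\le\rho(A_1*_0\cdots*_0A_m).\label{eq:max}
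\ee
So the inequalities of Zhan and Huang remain true when every entry of the conventional product is replaced by the largest single term of the sum defining it.

To state the general result, call an \emph{expression} any formula built from \emph{leaves} $A_i^{(w)}$, $w>0$, by the operations $\circ$ and $*_\theta$, $\theta\ge0$.
By (\ref{eq:pow}), the $q$th Hadamard power of an expression is the expression obtained by multiplying every $w$ and every $\theta$ by $q$.
Hence every formula made of conventional products, Hadamard products and Hadamard powers is an expression.
The \emph{products in} $F$ are its subexpressions of the form $G*_\theta G'$, possibly including $F$ itself.
We say that $F$ has \emph{degree} $d$ if, for every $i$, the exponents of the leaves containing $A_i$ add up to $d$.

A leaf has \emph{length} $1$, and lengths add under $*_\theta$. If $G$ and $G'$ have the same length, this is also the length of $G\circ G'$; otherwise $G\circ G'$ has no length, and neither has any expression containing it.
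An expression that has a length is called \emph{graded}. For graded $F$ of length $\ell$ and for $r=1,2,\ldots$ let
\beas
\beta_r(a,b)&=&\min(a,r)+\min(b,r)-\min(a+b,r),\\
\kappa_r(F)&=&\min(\ell,r)+\sum\theta\,\beta_r(a,b),
\eeas
where the sum is over the products $G*_\theta G'$ in $F$, and $a,b$ are the lengths of $G,G'$.

Finally, two vectors $\alpha(F),\omega(F)\in\R^m$ record how $F$ begins and ends. With $e_1,\ldots,e_m$ the standard basis and $e_{m+1}=e_1$, put
$$
\alpha(A_i^{(w)})=we_i,\qquad\omega(A_i^{(w)})=we_{i+1}.
$$
Both vectors are additive under $\circ$, while $\alpha(G*_\theta G')=\alpha(G)$ and $\omega(G*_\theta G')=\omega(G')$. We write $|\cdot|$ for the sum of the coordinates.

\begin{theorem}
Let $F$ be an expression in $A_1,\ldots,A_m$, and let $d>0$.

(a) The inequality $\rho(A_1\circ\cdots\circ A_m)\le\rho(F)^{1/d}$ holds for all non-negative matrices if and only if $F$ has degree $d$, is graded, and satisfies $\kappa_r(F)\ge d$ for $r=1,\ldots,\ell$, where $\ell$ is its length.

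(b) The inequality $\rho(F)^{1/d}\le\rho(A_1\cdots A_m)$ holds for all non-negative matrices if and only if $F$ has degree $d$, $\omega(F)=\alpha(F)$, $|\omega(F)|\ge1$, and every product $G*_\theta G'$ in $F$ satisfies $\omega(G)=\alpha(G')$ and $|\omega(G)|\ge\theta$.
\end{theorem}

Call $F$ a \emph{middle term} if both inequalities hold. Theorem 2 recognises middle terms by inspection, and one would next like a criterion for one middle term to be always better than another.
No such criterion exists, even in the setting of (\ref{eq:aud}).
In the next theorem $H$ is the Shannon entropy, $S$ runs over the non-empty subsets of $\{1,\ldots,k\}$, and $Y_S=(Y_i)_{i\in S}$.

\begin{theorem}
From rational numbers $c_S$ one can compute two middle terms $\hat E,\hat F$ in two matrices $A,B$, of the same degree and with all $w$ and $\theta$ positive and rational, such that $\rho(\hat E)\le\rho(\hat F)$ holds for all non-negative $A,B$ if and only if
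\be
\sum_S c_S H(Y_S)\ge0\label{eq:iip}
\ee
holds for all finite-valued random variables $Y_1,\ldots,Y_k$.
\end{theorem}

Two recent preprints (\cite{Chen}, Theorem 2, and \cite{KLM}, Theorem 1.2) prove that no algorithm decides, given integers $c_S$, whether (\ref{eq:iip}) always holds.
Consequently, the order between middle terms is undecidable. This consequence is the only place where we use those results.

Some examples may help to place these statements.
Let $A$ have ones in its first row and zeros elsewhere, and let $B=A^T$, so that $\rho(A\circ B)=1$.
The only non-zero entry of $A*_\theta B$ is $n^\theta$, in position $(1,1)$, and $B*_\theta A$ is the all-ones matrix. The two bounds of Theorem 1 are therefore $n^{\theta/2}$ and $n^\theta$.
Here (\ref{eq:aud}) gives $n^{1/2}$, the best bound in (\ref{eq:dp}) is $n^{1/4}$, and (\ref{eq:max}) is exact.
On the other hand, if $A=B$ has rows $1100$, $0011$, $1100$, $0011$, then $\rho(A\circ B)=2$ and both bounds equal $2^{2/q}$.
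Thus, for $m=2$, the bounds of either form along the boundary $\theta=1-1/q$ are pairwise incomparable.

In Theorem 2(a) it is not enough to check $r=1$ and $r=\ell$. The expression $((AB)*_0(AB))^{(3/2)}$ has degree $3$ and $(\kappa_1,\ldots,\kappa_4)=(4,2,3,4)$, so it fails only at $r=2$.
We also point out that formulas containing sums or transposes are not covered by the theorem.

\bigskip

The proofs rest on describing both the entries of an expression and the spectral radius by entropies, in the spirit of Kopparty and Rossman's treatment of homomorphism counts \cite{KR}.

Each expression $F$ has a \emph{network}, a directed multigraph with a source $s$ and a sink $t$.
The leaf $A_i^{(w)}$ is a single arc, with letter $A_i$ and exponent $w$.
For $G\circ G'$ we identify the two sources and the two sinks.
For $G*_\theta G'$ we identify the sink of $G$ with the source of $G'$. This creates an \emph{inner vertex} $v$ of weight $\theta_v=\theta$, and we write $v^-,v^+$ for the source and sink of this product.
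A \emph{labelling} is a family of jointly distributed random indices $X_v\in\{1,\ldots,n\}$, one for each vertex. For positive matrices $A_i$ we put
$$
\cH_F=\sum_{v\ {\rm inner}}\theta_v\,H(X_v|X_{v^-},X_{v^+}),\qquad
\cL_F=\sum_{{\rm arcs}\ u\to v}w\,\Ex\log(A_i)_{X_uX_v},
$$
where $A_i$ and $w$ are the letter and exponent of the arc.

\begin{lemma}
For positive matrices, every labelling satisfies $\Ex\log F_{X_sX_t}\ge\cH_F+\cL_F$.
Every law of $(X_s,X_t)$ extends to a labelling for which equality holds.
\end{lemma}
\textit{Proof.}
For positive numbers $a_z$ and a probability vector $p$, Jensen's inequality gives
$\theta\log\sum_z a_z^{1/\theta}\ge\theta H(p)+\sum_z p_z\log a_z$, with equality when $p_z$ is proportional to $a_z^{1/\theta}$.
For $\theta=0$ the left side is read as $\log\max_z a_z$, and a point mass gives equality.
If $F=G*_\theta G'$ has inner vertex $v$, we apply this conditionally on $(X_s,X_t)$ and obtain
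$$
\Ex\log F_{X_sX_t}\ge\theta H(X_v|X_s,X_t)+\Ex\log G_{X_sX_v}+\Ex\log G'_{X_vX_t},
$$
with equality for a suitable conditional law of $X_v$.
For $F=G\circ G'$ the logarithms simply add. Both claims follow by induction, the extensions to $G$ and $G'$ being chosen conditionally independently given their end labels.
\qed

The next lemma is the classical variational formula for the Perron root (see e.g.\ \cite{FG}, Section 6).

\begin{lemma}
Let $M$ be positive. If $X$ and $X'$ have the same law, then
$\log\rho(M)\ge H(X'|X)+\Ex\log M_{XX'}$.
Equality holds for two consecutive states of some stationary Markov chain.
\end{lemma}
\textit{Proof.}
Let $u$ be a positive Perron vector of $M$. The matrix $P_{xy}=M_{xy}u_y/(\rho(M)u_x)$ is stochastic, and $\Ex\log P_{XX'}=\Ex\log M_{XX'}-\log\rho(M)$.
By Jensen's inequality $H(X'|X)+\Ex\log P_{XX'}\le0$, with equality for the stationary chain with transition matrix $P$.
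\qed

The last lemma rewrites the well-known concavity of $H(Z_j|Z_0)$ as a function of $j$.

\begin{lemma}
Let $Z_0,Z_1,\ldots$ be a finite stationary Markov chain, let $h_j=H(Z_j|Z_0)$, and let $\ell\ge1$. There are $\gamma_1,\ldots,\gamma_\ell\ge0$ such that
$$
h_j=\sum_r\gamma_r\min(j,r),\qquad H(Z_a|Z_0,Z_{a+b})=\sum_r\gamma_r\beta_r(a,b)
$$
whenever $j\le\ell$ and $a+b\le\ell$.
\end{lemma}
\textit{Proof.}
The chain rule gives $H(Z_a|Z_0,Z_{a+b})=h_a+h_b-h_{a+b}$, so the second formula follows from the first.
It also shows that $\delta_j=h_{j+1}-h_j$ equals $h_1-H(Z_1|Z_0,Z_{j+1})$, which is non-negative. By the Markov property,
$$
H(Z_1|Z_0,Z_{j+1})=H(Z_1|Z_0,Z_{j+1},Z_{j+2})\le H(Z_1|Z_0,Z_{j+2}),
$$
so $\delta_j$ is non-increasing. Take $\gamma_r=\delta_{r-1}-\delta_r$ for $r<\ell$, and $\gamma_\ell=\delta_{\ell-1}$.
\qed

Expressions and spectral radii are continuous in the matrix entries, so inequalities between them need only be proved for positive matrices.
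In both parts of Theorem 2, taking $n=1$ shows that $F$ must have degree $d$. We assume this from now on.

\textit{Proof of Theorem 2(a).}
Suppose that $F$ is graded of length $\ell$. The vertices of its network then have levels $0,\ldots,\ell$, and each arc goes up by one level.
Let $M=A_1\circ\cdots\circ A_m$, and let $(Z_j)$ be the chain that gives equality for $M$ in Lemma 2.
Label every vertex of level $j$ by $Z_j$. By stationarity, $\cL_F=d\,\Ex\log M_{Z_0Z_1}=d\,(\log\rho(M)-h_1)$.
Lemmas 2, 1 and 3 now give
\be
\log\rho(F)\ge h_\ell+\cH_F+\cL_F=d\log\rho(M)+\sum_{r=1}^{\ell}\gamma_r\,(\kappa_r(F)-d).\label{eq:key}
\ee
Hence the stated conditions are sufficient.

If $F$ is not graded, it contains a subexpression $G\circ G'$ with $G,G'$ graded of lengths $a\ne b$.
Let every $A_i$ be the matrix $\Sigma$ of a cyclic permutation of order $n>\max(a,b)$. Then $G\circ G'=\Sigma^a\circ\Sigma^b=0$. So $F=0$, whereas $\rho(M)=1$.

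If $F$ is graded, fix $r$ and index the matrices by binary words of length $r$.
Let $\Delta_a$ be the $0$--$1$ matrix with $(\Delta_a)_{xy}=1$ exactly when $x_{i+a}=y_i$ for all $1\le i\le r-a$. Thus $\Delta_1$ is the adjacency matrix of a de Bruijn graph, and all row sums of $\Delta_a$ are $2^{\min(a,r)}$.
The condition $(\Delta_a)_{xz}(\Delta_b)_{zy}=1$ prescribes the letters $z_i$ with $i\le r-a$ and those with $i>b$. These prescriptions are consistent exactly when $(\Delta_{a+b})_{xy}=1$, and they leave $\beta_r(a,b)$ letters free. Therefore
$$
\Delta_a*_\theta\Delta_b=2^{\theta\beta_r(a,b)}\Delta_{a+b}.
$$
Taking every $A_i$ equal to $\Delta_1$, we find by induction that $F=2^{\kappa_r(F)-\min(\ell,r)}\Delta_\ell$.
So $\rho(F)=2^{\kappa_r(F)}$ and $\rho(M)=2$, and $\kappa_r(F)\ge d$ is necessary.
\qed

The proof also measures the loss when the criterion fails for a graded $F$ of degree $d$.
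Since $\sum_r r\gamma_r=h_\ell\le\log n$, inequality (\ref{eq:key}) gives $\rho(M)^d\le n^\nu\rho(F)$ with $\nu=\max_{r\le\ell}(d-\kappa_r(F))/r$. The de Bruijn matrices show that this exponent cannot be lowered.

\textit{Proof of Theorem 2(b).}
For sufficiency we use diagonal scaling and the arithmetic--geometric mean inequality, the standard tools for Hadamard means (cf.\ \cite{EJS}).
Let the $A_i$ be positive. By homogeneity we may assume $\rho(A_1\cdots A_m)=1$.
Let $u_{m+1}$ be a positive Perron vector of this product and put $u_i=A_iu_{i+1}$, so that $u_1=u_{m+1}$.
With $D_i={\rm diag}(u_i)$, the matrices $D_i^{-1}A_iD_{i+1}$ are stochastic. For $\xi\in\R^m$ write $D^\xi=\prod_iD_i^{\xi_i}$.

We claim that for every subexpression $G$ there are a number $f$ and a stochastic matrix $P$ with
$$
f=|\alpha(G)|=|\omega(G)|,\qquad G\le D^{\alpha(G)}P^{(f)}D^{-\omega(G)}.
$$
This is clear for leaves. Suppose that it holds for $G$ and $G'$, with $f,P$ and $f',P'$. It then holds for $G\circ G'$, because
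$$
P^{(f)}\circ P'^{(f')}\le\Big(\frac{fP+f'P'}{f+f'}\Big)^{(f+f')}.
$$
For a product $G*_\theta G'$ in $F$, the condition $\omega(G)=\alpha(G')$ gives $f=f'$ and makes the two inner diagonal factors cancel. Since $\theta\le f$, we have
$P^{(f)}*_\theta P'^{(f)}\le P^{(f)}*_fP'^{(f)}=(PP')^{(f)}$. This proves the claim.
For $F$ itself, $\alpha(F)=\omega(F)$ and $f\ge1$, so $\rho(F)\le\rho(P^{(f)})\le\rho(P)=1$.

For necessity, first take $n=2$ and $A_i=D_iJD_{i+1}^{-1}$, where $J$ is the all-ones matrix, $D_i={\rm diag}(1,\exp\tau_i)$, $D_{m+1}=D_1$ and $\tau\in\R^m$.
Then $\rho(A_1\cdots A_m)=2^m$ for every $\tau$.
Label the inner vertex of a product $G*_\theta G'$ by $2$ and all other vertices by $1$. Lemma 1 gives
$$
\log\rho(F)\ge\log F_{11}\ge\langle\tau,\alpha(G')-\omega(G)\rangle.
$$
As this must be bounded in $\tau$, we get $\omega(G)=\alpha(G')$. Labelling $s$ and $t$ by $2$ and the other vertices by $1$ gives $\omega(F)=\alpha(F)$ in the same way.

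Next let $n=N+1$, and let every $A_i$ be the stochastic matrix all of whose rows are $(\frac12,\frac1{2N},\ldots,\frac1{2N})$. Then $\rho(A_1\cdots A_m)=1$.
Label the inner vertex of $G*_\theta G'$ uniformly at random from $\{2,\ldots,n\}$, and all other vertices by $1$. Lemma 1 gives
$$
\log\rho(F)\ge(\theta-|\omega(G)|)\log N-O(1)\qquad(N\to\infty),
$$
so $|\omega(G)|\ge\theta$.
If instead $s$ and $t$ get independent uniform labels from $\{2,\ldots,n\}$ and the other vertices get $1$, Lemmas 1 and 2 give $\log\rho(F)\ge(1-|\omega(F)|)\log N-O(1)$. Hence $|\omega(F)|\ge1$.
\qed

\textit{Proof of Theorem 1.}
The expressions $(\Pi_1\circ\cdots\circ\Pi_m)^{(q/m)}$ and $\Pi_1^{(q)}$ both have degree $q$ and length $m$.
For $r\le m$ we have $\sum_{a=1}^{m-1}\beta_r(a,1)=m-r$, so both have $\kappa_r=r+q\theta(m-r)$.
This is affine in $r$, and condition (a) reduces to $1+q\theta(m-1)\ge q$ and $m\ge q$.
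The equalities in (b) hold because the letters follow each other cyclically, and the inequalities in (b) read $q\ge1$ and $\theta\le1$.
\qed

\bigskip

It remains to prove Theorem 3. The idea of turning an entropy inequality into a comparison of two counts comes from Abo Khamis, Kolaitis, Ngo and Suciu \cite{AKNS}; see also \cite{Chen,KLM}.
Those reductions use relations with many arguments. Here we have only two matrices, the networks are series-parallel, and both sides have to be middle terms.

\textit{Proof of Theorem 3.}
We first build two expressions $E,F$ in many letters, and show that $E\le F$ holds entrywise exactly when (\ref{eq:iip}) is valid. We then encode the letters by $A$ and $B$.

\textit{Step 1: the expressions.}
Let $\epsilon=2^{-k-1}$. Put $b_S=1-\epsilon|S|$ for $|S|\ge2$, and $b_{\{i\}}=\frac34-\epsilon$. Then $b_S\ge\frac12$, and for any numbers $y_S$,
\be
\sum_S\Big((1-\epsilon|S|)\,y_S-\epsilon\sum_{i\in S}y_{\{i\}}\Big)=\sum_Sb_Sy_S.\label{eq:b}
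\ee
Rescale (\ref{eq:iip}) so that $|c_S|<\frac12$, and put $a_S=b_S-c_S>0$ and $\lambda=\sum_S(a_S+\epsilon|S|)$.
We use letters $U$, $R_i$, $T_i$, $Q_S$, $V_S$, and define
\beas
&&C_S=\Had_{i\in S}R_iT_i,\qquad C=C_{\{1,\ldots,k\}},\qquad D=\Had_SQ_SV_S,\\
&&F_1=U\,(CD)^{(2)},\qquad F_2=(UC)^{(2)}D^{(2)},\qquad K_S=U(C_SD),\\
&&G_S=\Big(\Had_{i\in S}(U*_\epsilon R_i)(T_i*_\epsilon Q_S)\Big)V_S,\\
&&E_0=(U(CD))^{(4\lambda)},\qquad F_0=(F_1\circ F_2)^{(\lambda)}\circ\Had_S\big(K_S^{(a_S)}\circ G_S\big),
\eeas
where $\bigcirc$ denotes an iterated Hadamard product.
Both $E_0$ and $F_0$ are graded of length $5$. Each letter occurs exactly once in $E_0$, whose network is the union of the paths
$$
s\stackrel{U}{\longrightarrow}X\stackrel{R_i}{\longrightarrow}Y_i\stackrel{T_i}{\longrightarrow}X'\stackrel{Q_S}{\longrightarrow}W_S\stackrel{V_S}{\longrightarrow}t.
$$
The network of $F_0$ has a map onto this network that preserves letters, source and sink.

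We obtain $E$ and $F$ from $E_0$ and $F_0$ by keeping the networks and changing the parameters.
As leaf exponents of $F$ we take a positive rational flow of value $1$ from $s$ to $t$, for instance the average of all paths.
In $E$ we give each letter the sum of its exponents in $F$. This is the image of the flow, so it is again a positive flow of value $1$.
Then we multiply all vertex weights of both expressions by one rational $\eta>0$, so small that the weight of each inner vertex is at most the flow through it.

\textit{Step 2: if (\ref{eq:iip}) is valid, then $E\le F$.}
Let the letters be positive matrices, and fix constant labels $x,y$ for $s,t$. By Lemma 1 there is a labelling with $\log E_{xy}=\cH_E+\cL_E$.
Denote the labels by the names of the vertices. Then $\cH_E=4\eta\lambda h$, where
$$
h=H(X)+H(X'|X)+\sum_iH(Y_i|X,X')+\sum_SH(W_S|X').
$$
Label the vertices of $F_1$, $F_2$ and $G_S$ by the labels of their images. This gives
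\be
\cH_{F_1}=2h-H(X),\qquad\cH_{F_2}=2h-H(X'),\label{eq:g1}
\ee
and
$$
\cH_{G_S}=H(W_S)+\sum_{i\in S}\big(H(Y_i|W_S)+\epsilon H(X|Y_i)+\epsilon H(X'|Y_i,W_S)\big).
$$
Put $\sigma=H(X)+H(X')$ and $g=H(W_S,Y_S)\ge H(Y_S)$. We have $H(W_S)+\sum_{i\in S}H(Y_i|W_S)\ge g$. Also $H(X|Y_i)\ge H(X)-H(Y_i)$, and $H(X'|Y_i,W_S)\ge H(X')-g$ for $i\in S$. As $\epsilon|S|<1$, it follows that
\be
\cH_{G_S}\ge(1-\epsilon|S|)H(Y_S)+\epsilon\sum_{i\in S}(\sigma-H(Y_i)).\label{eq:g2}
\ee
In $K_S$ we keep the labels $X$ and $Y_S$, but draw $X'$ and all the $W$'s afresh from their joint conditional law given $Y_S$, independently of $X$ given $Y_S$.
The new label $\tilde X'$ satisfies $H(\tilde X'|X)\ge H(\tilde X'|X,Y_S)=H(X'|Y_S)$. Dropping the other inner vertices, we get
\be
\cH_{K_S}\ge H(X)+H(\tilde X'|X)\ge\sigma-H(Y_S).\label{eq:g3}
\ee
Adding (\ref{eq:g1})--(\ref{eq:g3}) with the coefficients they have in $F_0$, and using (\ref{eq:b}), we find that $\sigma$ cancels and
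\be
\cH_F\ge\eta\Big(4\lambda h+\sum_Sc_SH(Y_S)\Big)\ge\cH_E.\label{eq:sum}
\ee
The pair of labels on each arc of $F$ has the same law as the pair on its image in $E$. Hence $\cL_F=\cL_E$, and Lemma 1 gives $F_{xy}\ge E_{xy}$.

\textit{Step 3: if (\ref{eq:iip}) fails, then $E\le F$ fails for some $0$--$1$ matrices.}
We use the method of types, as in \cite{CY}. By continuity, (\ref{eq:iip}) fails for a law of $(Y_1,\ldots,Y_k)$ with rational probabilities.
For a multiple $j$ of their denominators, let $\Omega$ be the set of sequences of $j$ outcomes in which every outcome has relative frequency equal to its probability.
Let $\pi_S$ keep the coordinates in $S$ of each outcome, and put $N=|\Omega|$ and $N_S=|\pi_S\Omega|$.
Permutations of the $j$ positions act transitively on $\Omega$. So every fibre of $\pi_S$ has $N/N_S$ elements, and $N_S$ is a multinomial coefficient with $j^{-1}\log N_S\to H(Y_S)$.
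Fix $j$ such that $\sum_Sc_S\log N_S<0$.

Let the index set $\cV$ be the disjoint union of six layers: $\{s\}$, $\Omega$, the sets $\pi_{\{i\}}\Omega$, a copy $\Omega'$ of $\Omega$, new copies of the sets $\pi_S\Omega$, and $\{t\}$.
For each $z\in\Omega$, with copy $z'$, put a $1$ in position $(s,z)$ of $U$, $(z,\pi_{\{i\}}z)$ of $R_i$, $(\pi_{\{i\}}z,z')$ of $T_i$, $(z',\pi_Sz)$ of $Q_S$, and $(\pi_Sz,t)$ of $V_S$. All other entries are $0$.

Then $C_S$ links two elements of $\Omega$ and $\Omega'$ exactly when they agree under $\pi_S$. In particular, $C$ links $z$ only to $z'$. Moreover, $D_{z't}=1$.
So the $(s,t)$ entries of $U(CD)$, $F_1$ and $F_2$ all equal $N$, while
$$
(K_S)_{st}=\frac{N^2}{N_S},\qquad(G_S)_{st}=N_S\prod_{i\in S}\Big(\frac{N^2}{N_{\{i\}}N_S}\Big)^{\epsilon}.
$$
The logarithms of these entries of $F_1,F_2,G_S,K_S$ are the right sides of (\ref{eq:g1})--(\ref{eq:g3}), with $\log N$ in place of $h$, $H(X)$ and $H(X')$, and $\log N_S$ in place of $H(Y_S)$.
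Leaf exponents have no effect on $0$--$1$ matrices, so $E=E_0^{(\eta)}$ and $F=F_0^{(\eta)}$ here. The summation leading to (\ref{eq:sum}) therefore gives
$$
\log F_{st}-\log E_{st}=\eta\sum_Sc_S\log N_S<0.
$$

\textit{Step 4: passing to two matrices.}
Rename the letters $M_1,\ldots,M_p$, and put $L=5(p+3)$ and
$$
\Phi=(A\circ B)^{(1/2)},\qquad\Psi=(AB\circ BA)^{(1/2)},\qquad\Gamma_j=\Phi^j\,\Psi\,\Phi^{p+1-j},
$$
the integer powers being conventional ones. Define
$$
\hat E=E(\Gamma_1,\ldots,\Gamma_p)\,\Psi^L,\qquad\hat F=F(\Gamma_1,\ldots,\Gamma_p)\,\Psi^L.
$$
Each $\Gamma_j$ has length $p+3$ and degree $(p+3)/2$, and the leaf exponents of each of $E,F$ add up to $5$. So $\hat E$ and $\hat F$ are graded of length $3L$ and have degree $d=3L/2$.
The numbers $\kappa_r$ are positive and additive under conventional products, and $\kappa_r(\Psi)=2$ for all $r$. Hence $\kappa_r\ge2L\ge d$ for both expressions, which is condition (a) of Theorem 2.

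The expressions $\Phi$, $\Psi$, $\Gamma_j$ and $\Psi^L$ have $\alpha=\omega=(\frac12,\frac12)$. The products in them satisfy the conditions in (b), and this is preserved by Hadamard powers.
A product $G*_\theta G'$ inherited from $E$ or $F$ has $\omega(G)=\alpha(G')=(f/2,f/2)$, where $f\ge\theta$ is the flow through its inner vertex. For the final product with $\Psi^L$ we have $f=\theta=1$.
So (b) holds as well, and $\hat E,\hat F$ are middle terms.

If (\ref{eq:iip}) is valid, Step 2 gives $\hat E\le\hat F$, and hence $\rho(\hat E)\le\rho(\hat F)$.

Suppose that it fails, and take the matrices $M_j$ of Step 3. We build a digraph whose arcs carry the letters $A$ and $B$.
Starting from $\cV$, attach a new copy of the network of $\Gamma_j$ from $x$ to $y$ whenever $(M_j)_{xy}=1$, and one copy of the network of $\Psi^L$ from $t$ to $s$.
Let $A$ and $B$ be the adjacency matrices of the two kinds of arcs. Call an $A$-arc and a $B$-arc with the same ends a \emph{double arc}; double arcs come exactly from the factors $\Phi$.

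Evaluate $\Gamma_j$ in a row $x\in\cV$. Its first factor $\Phi$ selects a copy of some $\Gamma_{j'}$ leaving $x$, and the remaining factors stay within that copy.
The copy has no double arcs in steps $j'+1$ and $j'+2$, while $\Gamma_j$ needs one in every step except $j+1$ and $j+2$.
So only copies with $j'=j$ contribute, and each contributes $1$.
Thus, in the rows indexed by $\cV$, the matrix $\Gamma_j$ equals $M_j$ extended by zeros.
Row $s$ of $E$ and of $F$ is supported at $t$, and $(\Psi^L)_{ts}=1$. Hence $\hat E_{ss}=E_{st}$ and $\hat F_{ss}=F_{st}$.

Finally, the digraph has levels modulo $3L$, with $s$ the only vertex of level $0$. Calling the passage from level $i-1$ to level $i$ step $i$, there are no double arcs in steps $L+1,\ldots,3L$.
A non-zero entry of $\hat F$ in a row of level $a$ yields a letter-preserving map from the network of $\hat F$ to the digraph, which sends step $i$ to step $i+a$.
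That network has double arcs in steps $1$ and $L$, and in at least one of any three consecutive steps between them.
Its only cyclic run of $2L$ steps without double arcs is therefore $L+1,\ldots,3L$, which forces $a=0$.
So all rows of $\hat F$ other than row $s$ vanish, and
$$
\rho(\hat F)=\hat F_{ss}=F_{st}<E_{st}=\hat E_{ss}\le\rho(\hat E).
$$
This completes the proof.
\qed

\end{document}
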